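\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bb}{\beta\bar\beta}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}
\title{Runoff on general branching trees and on the diamond lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones found a phase-change in a model of surface runoff, after approximating the drainage tree of the diamond lattice by a branching tree and restricting rainfall minus infiltration to a left continuous integer law.
We remove both restrictions.
On any critical Bienaym\'e-Galton-Watson tree with finite variance, and for any integrable real input, the supercritical runoff has tail exponent $1/2$.
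The critical runoff has exponent $3/2$ under moment conditions that are both necessary and sufficient.
On the diamond lattice itself we prove that there is a sharp phase-change, with an exponential tail below the critical point and tail exponent $1/3$ above it.
The lattice needs strictly more rain than its branching approximation to become critical, and its expected runoff diverges at the critical point, whereas that of the approximation stays finite.
\end{abstract}

\section{Context and main results}

Rain that one patch of soil cannot absorb runs on to the patch below.
Trickles merge as they descend, and a merged stream loses a smaller share of its water to the ground.
Jones \cite{Jo} proposed a model that isolates this effect, and showed that the expected runoff becomes infinite while the rainfall is still below the mean infiltration rate.
He also found the right tail of the runoff at and above the critical point.

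His analysis rests on two simplifications.
Rainfall minus infiltration is taken to be $\pm1$ or, under an extra analytic hypothesis, to lie in $\{-1,0,1,\ldots\}$.
And the drainage tree of the diamond lattice is replaced by a Bienaym\'e-Galton-Watson (BGW) tree.
Here we do without both.
The first turns out to be harmless, but the second changes the critical point, the exponents and the nature of the transition.

\subsection{Drainage trees}

Let $T$ be a finite tree with root $0$, and write $j\to i$ if $j$ is a child of $i$, so that $j$ drains into $i$.
The nodes carry i.i.d.\ real inputs $X_i$ (rainfall minus infiltration), independent of $T$.
The runoff from $i$ is
\[
W_i=\Big(X_i+\sum_{j\to i}W_j\Big)^+ .
\]
Equivalently, $W_i$ is the largest \emph{weight} $\sum_{j\in S}X_j$ of a subtree $S$ rooted at $i$, the empty subtree included.
At the root we write $X$ and $W$, and put
\[
V=\sum_{j\to0}W_j,\qquad D=(X+V)^-,\qquad Y=W-V=X+D.
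\]
Thus $V$ is the inflow, $D$ the unused infiltration and $Y$ the nett contribution; note that $X\le Y\le X^+$.
Our standing assumptions are $\Ex|X|<\infty$ and $\Pb(X>0)>0$, and we set
\[
m=\Ex X,\qquad \mu=\Ex W,\qquad \gamma=\Ex Y.
\]

We consider two kinds of tree.
The first is a BGW tree whose offspring number $Z$ has mean $1$ and variance $\sigma^2\in(0,\infty)$.

The second comes from the diamond lattice, following Scheidegger \cite{Sch}.
Fix $\beta\in(0,1)$ and put $\bar\beta=1-\beta$.
The cells are the points $(x,t)$ with $t\in\Z$ and $x\in\Z-\beta t$, where the row number $t$ increases downhill.
Independently of other cells, $(x,t)$ drains into $(x+\bar\beta,t+1)$ with probability $\beta$ and into $(x-\beta,t+1)$ otherwise.
The path followed by the water from a cell is a \emph{stream}; we have sheared the lattice so that streams are centred random walks.
The tree $T$ consists of the cells whose streams pass through the origin.
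Its root has $0$, $1$ or $2$ children with probabilities
\begin{equation}\label{off}
\bb,\qquad \beta^2+\bar\beta^2,\qquad \bb,
\end{equation}
and we put $\sigma^2=2\bb$.
The approximation used in \cite{Jo} is the BGW tree with offspring law (\ref{off}).

In both models the phase is decided by the mean gain per step of a very long stream, the \emph{spine} $(\pi_t)_{t\in\Z}$, where $\pi_t\to\pi_{t+1}$.
In the BGW case each $\pi_t$ has $k-1$ further children with probability $k\Pb(Z=k)$, and these carry independent copies of $T$.
On the lattice we take an independent two-sided random walk with the steps of a stream and with $\pi_0$ at the origin, and redirect each $\pi_t$ so that it drains into $\pi_{t+1}$.
Let $A_t$ be the runoff entering $\pi_t$ from its children off the spine, and define the \emph{spine drift}
\[
\Delta=m+\Ex A_0\in(-\infty,\infty].
\]
For a BGW tree $\Delta=m+\sigma^2\mu$.
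We call the runoff subcritical, critical or supercritical according as $\Delta$ is negative, zero or positive.

The main results are the next three propositions, which are proved in Sections \ref{bgw.sec}, \ref{lat.sec} and \ref{crit.sec} respectively.

\subsection{Runoff on a critical BGW tree}

\begin{prop}\label{bgw}
Let $T$ be a BGW tree as above.
\begin{enumerate}
\item[(i)] If $\Delta<0$ then, for each $r>1$, $\Ex W^r<\infty$ if and only if $\Ex Z^{r+1}+\Ex(X^+)^{r+1}<\infty$.
\item[(ii)] If $\Delta=0$ then $\Ex W^2=\infty$, and $\Pb(W>x)=O(x^{-3/2})$ if and only if
\begin{equation}\label{mom}
\Ex Z^3+\Ex(X^+)^3+\Ex(X^-)^{3/2}<\infty .
\end{equation}
In that case the constant
$\kappa=\Ex[W^3-V^3-3V^2X]+\mu^3\,\Ex[Z(Z-1)(Z-2)]-3m^2\mu$
is finite and strictly positive, and as $x\to\infty$
\[
\Pb(W>x)\sim\sqrt{\frac{\kappa}{12\pi\sigma^2}}\;x^{-3/2}.
\]
\item[(iii)] If $\Delta>0$ then $\gamma>0$ and
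\[
\Pb(W>x)\sim\sqrt{\frac{2\gamma}{\pi\sigma^2}}\;x^{-1/2}.
\]
\end{enumerate}
In cases (i) and (ii) we have $\gamma=0$, that is $\Ex D=-m$, and
\begin{equation}\label{disc}
\Delta^2=m^2-\sigma^2\,\Ex[X^2-D^2].
\end{equation}
\end{prop}

For left continuous $X$ we have $D\in\{0,1\}$, so in cases (i) and (ii) all moments of $D$ equal $-m$.
Then (\ref{disc}) is explicit, and so is $\kappa=\Ex X^3-m+3\mu\operatorname{Var}X+\mu^3\Ex[Z(Z-1)(Z-2)]$.
With the offspring law (\ref{off}) this gives the mean and tails found in \cite{Jo}, without the hypothesis on the maximum of an auxiliary function used in Section 4 of that paper.

\subsection{Runoff on the diamond lattice}

A cell of $T$ \emph{contributes} if the runoff is positive at every cell on its path to the root, ends included.

\begin{prop}\label{lat}
Let $T$ be the drainage tree of the diamond lattice.
\begin{enumerate}
\item[(i)] If $\Delta<0$ and $\Ex e^{\theta X}<\infty$ for some $\theta>0$, then $W$ and the number of contributing cells both have exponentially decaying tails.
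\item[(ii)] If $\Delta=0$ then $\Ex W=\infty$, but $\Pb(W>x)=o(x^{-1/2})$.
\item[(iii)] If $\Delta>0$ then $\gamma>0$ and
\[
\Pb(W>x)\sim\frac1{\Gamma(1/3)}\Big(\frac{3\gamma}{\bb}\Big)^{1/3}x^{-1/3}.
\]
\end{enumerate}
If $\Delta\le0$ then $\gamma=0$.
\end{prop}

The moment condition in (i) is necessary, since $W\ge X^+$.
We have not determined the critical tail exponent on the lattice.
Part (ii) shows that, if it exists, it lies in $[1/2,1]$, so it is neither the BGW value $3/2$ nor the supercritical value $1/3$.

\subsection{The critical point}

Now let the rainfall vary.
Let $X_\rho$, $0\le\rho\le\rho_1$, be integrable random variables that are non-decreasing in $\rho$.
Suppose that $m(\rho)=\Ex X_\rho$ is continuous and strictly increasing with $m(0)<0\le m(\rho_1)$, that $X_0\le0$, and that $\Pb(X_\rho>0)>0$ for $\rho>0$.
For a BGW tree suppose that $\Ex(X_{\rho_1}^+)^2<\infty$, and for the lattice that $\Ex e^{\theta X_{\rho_1}}<\infty$ for some $\theta>0$.

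\begin{prop}\label{crit}
In either model there is a $\rho_c\in(0,\rho_1)$ such that $\Delta(\rho)$ has the sign of $\rho-\rho_c$, and
$m(\rho_c)\le-\sigma^2\Ex X_{\rho_c}^+<0$.
As $\rho\uparrow\rho_c$, the mean runoff tends to $-m(\rho_c)/\sigma^2$ on a BGW tree and to $\infty$ on the lattice.
The critical point of the lattice is strictly larger than that of the BGW tree with offspring law (\ref{off}).
\end{prop}

For example, if $X$ is $1$ with probability $\alpha$ and $-1$ otherwise, then the critical value of $\alpha$ on the lattice satisfies
\[
\tfrac12\Big(1+\bb-\sqrt{\bb(2+\bb)}\Big)<\alpha_c^{\rm lattice}\le\frac1{2(1+\bb)}.
\]
A second example is the input used for the simulations in \cite{Jo}, namely $X=\rho-J$ with $J$ exponential of mean $1$.
Lack of memory gives $\Ex D^2=2\Ex D$, so (\ref{disc}) reads $\Delta^2=(1-\rho)^2-\sigma^2\rho^2$.
Hence on a BGW tree
\[
\rho_c=\frac1{1+\sigma},\qquad
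\Ex W=\frac{1-\rho-\sqrt{(1-\rho)^2-\sigma^2\rho^2}}{\sigma^2}\quad(\rho\le\rho_c),
\]
and on the lattice $1/(1+\sqrt{2\bb})<\rho_c<1$.

In hydrological terms the conclusions are as follows.

\begin{framed}
A threshold rainfall, below the mean infiltration rate, exists on the lattice hill-slope itself.
Under the threshold the runoff is generated locally, and over it the runoff from a large catchment is proportional to its area.
The branching approximation puts the threshold too low, and its abrupt jump in mean runoff is an artefact of the approximation.
\end{framed}

\subsection{Links to other work}

For left continuous $X$, runoff is the flux in the parking process on trees of Lackner \& Panholzer \cite{LP}.
Goldschmidt \& Przykucki \cite{GP} explained its phase-change by a random walk along the spine, and our use of $\Delta$ follows them.
Curien \& H\'enard \cite{CH} located the critical point for all finite variance BGW trees and proved (\ref{disc}), still for left continuous $X$.
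Contat \cite{Co} allowed the input to depend on the degree, and proved exponential subcritical tails under exponential moments.
Critical exponents for fully parked trees were obtained by Chen \cite{Ch} for plane trees, and by Contat \& Curien \cite{CC} for general weights with bounded degrees and bounded integer arrivals and capacities.
Those two papers give local asymptotics, which we do not.
What Proposition \ref{bgw} adds is real valued input, unbounded in both directions, together with exact moment conditions.
Our equation (\ref{key}) is similar in spirit to the positive systems used for catalytic equations in \cite{DNY}.

Without infiltration the lattice model is Takayasu's aggregation model, for which the exponent $1/3$ is well known \cite{TNT,Vy}.
With infiltration it is a discrete time version of the adsorption-desorption model of Majumdar, Krishnamurthy \& Barma \cite{MKB}, who found the three phases by mean field theory and simulation.
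Simulations of that model suggest a critical tail exponent near $0.83$ \cite{Ra}.
Connaughton, Rajesh \& Zaboronski \cite{CRZ} proved that it has a growing phase.
They left open the existence of the exponential phase, the conjecture that mean field theory bounds the critical point from below, and the equivalence of the growing phase with Takayasu's model at a reduced input rate.
Propositions \ref{lat} and \ref{crit} settle the counterparts of these questions for the runoff at one cell of the diamond lattice.
We do not treat the continuous time dynamics.
The proof of exponential decay adapts the block arguments of percolation theory \cite{Gr}.

\section{Runoff down the spine}\label{spine.sec}

This section applies to both models.
Let $Z_n$ be the size of generation $n$ of $T$, $H$ its height and $N$ its total size.
Put $q_n=\Pb(H\ge n)$, and let $W^{(n)}$ be the runoff from $T$ truncated at generation $n$.
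We write $c$ and $C$ for positive constants that may change from line to line, and $\hat\xi(\lambda)=\Ex e^{-\lambda\xi}$.
We use the Tauberian theorem \cite[Corollary 8.1.7]{BGT}: for $\xi\ge0$ and $0<\nu<1$, $1-\hat\xi(\lambda)\sim c\lambda^\nu$ as $\lambda\downarrow0$ if and only if $\Pb(\xi>x)\sim cx^{-\nu}/\Gamma(1-\nu)$.

On the lattice, generation $n$ is a run of consecutive cells in row $-n$, and the movement of each end is decided by one cell of the row above.
So $Z_n$ is a random walk, absorbed at $0$, with steps $\pm1$ of probability $\bb$ each and $0$ otherwise.
Kolmogorov's estimate in one case, and the reflection principle in the other, give
\begin{equation}\label{surv}
q_n\sim\frac2{\sigma^2n}\ \ \text{(BGW)},\qquad
q_n\sim\sqrt{\frac2{\pi\sigma^2n}}\ \ \text{(lattice)},\qquad
\frac{\Pb(H\ge n\mid Z_k)}{q_n}\to Z_k
\end{equation}
as $n\to\infty$ with $k$ fixed.

Let $T_j$ be the tree above node $j$, with its inputs.
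For $f\ge0$ we have
\begin{equation}\label{mt}
\Ex\sum_{j\to0}f(T_j)=\Ex f(T).
\end{equation}
On the lattice this holds because the direction of a cell is independent of the tree above it.
In particular $\Ex V=\mu$, so $\mu<\infty$ implies $\gamma=0$.
If $f\ge0$ depends only on the first $n$ generations, then
\begin{equation}\label{bias}
\Ex f(\text{tree above }\pi_t)=\Ex[Z_nf(T)].
\end{equation}
For BGW trees this is the usual size-biasing \cite{LPP}.
On the lattice, write $Z_n$ as a sum over the $n$-step paths to the origin, and condition on the path being a stream.

The sequence $(X_{\pi_t},A_t)$ is stationary and ergodic.
For BGW trees it is i.i.d.
On the lattice the rows, each viewed from $\pi_t$, are i.i.d., and the sequence is a factor of them.
Two more facts about the lattice follow from the construction.
The tree above an off-spine cell is part of the tree it had before redirection, so it is finite and its runoff has mean at most $\mu$.
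Also, rows $t\ge0$ keep their original law, and in them the spine is just the stream from the origin.

\begin{lem}\label{pos}
If $\Delta>0$ then $\gamma>0$, and so $\mu=\infty$.
\end{lem}
\begin{proof}
Let $V_n$ be the inflow to the root from those children whose trees have height less than $n$.
By (\ref{mt}), $\Ex V_n=\Ex[W;H<n]\le n\Ex X^+$.
Since $V_n=V$ when $H<n$, we get $\Ex[Y;H<n]=\Ex[V_n;H\ge n]$.
Using $Y\ge X$ on $\{H\ge n\}$, it follows that for $k\le n$
\[
\gamma\ge mq_n+\Ex[V_k;H\ge n].
\]
Now $V_k$ depends only on the first $k+1$ generations, so by (\ref{surv}) and Fatou's lemma $\liminf_n\gamma/q_n\ge m+\Ex[Z_{k+1}V_k]$.
By (\ref{bias}) the last expectation is the mean inflow to $\pi_0$ from side trees of height less than $k$, which increases to $\Ex A_0$.
So $\liminf_n\gamma/q_n>0$.
\end{proof}

\begin{lem}\label{fluct}
Suppose that $\Delta=0$.
Let $B_n$ be integrable and independent of $(X_{\pi_t})$, with $\Ex B_n\ge n\Ex A_0-C\sqrt n$.
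Then $\Ex\big(\sum_{t=1}^nX_{\pi_t}+B_n\big)^+\ge c\sqrt n$ for large $n$.
\end{lem}
\begin{proof}
Since $m\le0$ and $\Pb(X>0)>0$, the event $\{X>0\}$ is non-trivial.
Apply Jensen's inequality conditionally on the events $\{X_{\pi_t}>0\}$.
This gives the lower bound $\Ex(S_n-C\sqrt n)^+$, where $S_n$ is a non-degenerate centred random walk with two-valued steps.
Now use the central limit theorem and Fatou's lemma.
\end{proof}

\section{Proofs: the mean and right tail on a BGW tree}\label{bgw.sec}

Let $G$ be the pgf of $Z$, so that $\hat V=G(\hat W)$.

\subsection{The supercritical case}

We have $|e^{-\lambda V}-e^{-\lambda W}|\le\lambda|X|$, so dominated convergence gives $(\hat V-\hat W)/\lambda\to\gamma$ as $\lambda\downarrow0$.
On the other hand $G(s)-s\sim\frac12\sigma^2(1-s)^2$ as $s\uparrow1$.
If $\Delta>0$ then $\gamma>0$ by Lemma \ref{pos}, so $1-\hat W\sim(2\gamma\lambda/\sigma^2)^{1/2}$.
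This proves Proposition \ref{bgw}(iii).

\subsection{An equation for the integrated tail}

From now on $\Delta\le0$.
Then $0<\mu<\infty$ and $\gamma=0$, and we put
\[
a=-m>0,\qquad p=\frac{\sigma^2\mu}{2a}\in(0,\tfrac12],
\]
so that $p=\frac12$ exactly when $\Delta=0$.
Let $W^*$ and $V^*$ have densities $\Pb(W>x)/\mu$ and $\Pb(V>x)/\mu$ on $(0,\infty)$.
Let $U$ be the sum of $M$ independent copies of $W$, where $M$ is independent of them and $\Pb(M=j)=2\sigma^{-2}\Ex(Z-j-1)^+$ for $j\ge0$.
Since $G(s)-s=\frac12\sigma^2(1-s)^2\Ex s^M$, we have
\begin{equation}\label{diff}
\hat V-\hat W=\tfrac12\sigma^2\mu^2\lambda^2\,\hat U(\hat W^*)^2,
\qquad\text{that is,}\qquad
\hat W^*-\hat V^*=pa\lambda\,\hat U(\hat W^*)^2 .
\end{equation}

For $t>0$ put
\[
k(t)=\Ex\big[\,|V+X-t|\,;\ t\text{ lies between }V\text{ and }V+X\big].
\]
Apply Taylor's formula, between $V$ and $V+X$, to $f(x)=e^{-\lambda x^+}-1+\lambda x^+$.
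As $X$ is independent of $V$,
\[
\Ex f(W)=\Ex f(V)-a\Ex f'(V)+\lambda^2\int_0^\infty e^{-\lambda t}k(t)\,dt .
\]
Here $\Ex f(V)-\Ex f(W)=\hat V-\hat W$ and $\Ex f'(V)=\mu\lambda^2\hat V^*$.
Substituting (\ref{diff}) and letting $\lambda\downarrow0$ shows that $\int k=(1-p)a\mu$.
So if $R$ has density proportional to $k$, then
\begin{equation}\label{key}
\hat V^*=(1-p)\hat R+p\,\hat U(\hat W^*)^2 .
\end{equation}
Taylor's formula for $(x^+)^2$ and $(x^+)^3$ gives
\begin{equation}\label{kmom}
2\int k(t)\,dt=\Ex[X^2-D^2],\qquad 6\int tk(t)\,dt=\Ex[W^3-V^3-3V^2X].
\end{equation}
The first of these says that $\sigma^2\mu^2+2m\mu+\Ex[X^2-D^2]=0$, which is (\ref{disc}).

\subsection{The critical case}

Let $\Delta=0$.
We show first that $\Ex W^2=\infty$.
By size-biasing, $\Ex[Z_nW]$ is the mean runoff from $\pi_n$ when the tree above $\pi_0$ is replaced by an ordinary copy of $T$.
This runoff is at least $\big(\sum_{t=1}^n(X_{\pi_t}+A_t)\big)^+$.
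Lemma \ref{fluct} and the Cauchy-Schwarz inequality give
\[
c^2n\le(\Ex[Z_nW])^2\le(1+n\sigma^2)\,\Ex[W^2;H\ge n],
\]
which is impossible if $\Ex W^2<\infty$.

Next eliminate $\hat V^*$ between (\ref{diff}) and (\ref{key}), with $p=\frac12$, and complete the square:
\begin{equation}\label{sq}
\big(1-(1+a\lambda)\hat U\hat W^*\big)^2=1-(1+a\lambda)\hat U\hat R .
\end{equation}
Put $\ell=\Ex U+\Ex R\le\infty$.
The right side divided by $\lambda$ tends to $\ell-a$, so $\ell\ge a$.
If $\ell=a$ then, by Jensen's inequality, the right side is at most $1-(1+a\lambda)e^{-a\lambda}=O(\lambda^2)$.
This forces $1-\hat W^*\le1-\hat U\hat W^*=O(\lambda)$, and hence $\Ex W^2<\infty$.
Therefore $\ell>a$.

If $\ell<\infty$ then $\hat U=1+O(\lambda)$, and (\ref{sq}) gives $1-\hat W^*\sim\sqrt{(\ell-a)\lambda}$.
As $W^*$ has a monotone density, the Tauberian and monotone density theorems \cite[Section 1.7]{BGT} yield
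\begin{equation}\label{ctail}
\Pb(W>x)\sim\frac\mu2\sqrt{\frac{\ell-a}\pi}\;x^{-3/2}.
\end{equation}
We have $\Ex U=\mu\Ex[Z(Z-1)(Z-2)]/(3\sigma^2)$ and $a=\sigma^2\mu$, so (\ref{kmom}) gives $\kappa=3\sigma^2\mu^2(\ell-a)$.
Thus (\ref{ctail}) is the stated formula.

Conversely, suppose that $\Pb(W>x)=O(x^{-3/2})$, so that $1-\hat W^*=O(\sqrt\lambda)$.
Put $d=1-\hat U\hat R$, which tends to $0$ with $\lambda$.
Then (\ref{sq}) gives $d-a\lambda\le2d^2+O(\lambda)$, so $d=O(\lambda)$ and $\ell<\infty$.

It remains to show that $\ell<\infty$ is equivalent to (\ref{mom}).
Write $J=X^-$ and $\omega(x)=\Ex[V\min(V,x)]$.
When $X\ge0$, the quantity $W^3-V^3-3V^2X$ equals $3VX^2+X^3$.
When $X<0$ it lies between $2VJ\min(V,J)$ and $3VJ\min(V,J)$.
Hence
\[
\ell<\infty\iff\Ex Z^3+\Ex(X^+)^3+\Ex[J\omega(J)]<\infty .
\]
If $\ell<\infty$ then (\ref{ctail}) gives $\omega(x)\ge x^2\Pb(Z\ge1)\Pb(W>x)\ge c\sqrt x$ for large $x$, so (\ref{mom}) holds.

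Now assume (\ref{mom}), and let $\lambda=1/x\le1$.
The inequality $e^{-y}-1+y\ge\frac13\min(y,y^2)$ gives $\lambda\omega(x)\le3\mu(1-\hat V^*)$.
By (\ref{diff}), (\ref{sq}) and $\Ex U<\infty$, it follows that $\lambda^2\omega(x)^2\le C(\lambda+1-\hat R)$.
Also $1-\hat R\le C\int\min(1,\lambda t)k(t)\,dt$.
The part of this integral coming from $X\ge0$ is $O(\lambda)$.
The rest is at most
\[
\Ex[J\min(V,J)\min(1,\lambda V)]\le\lambda\,\Ex[J\omega(\min(J,x))].
\]
So $\omega(x)^2/x\le C+C\,\Ex[J\omega(\min(J,x))]$ for $x\ge1$, and trivially for $x<1$ as well, since $\omega(x)\le\mu x$.
The finite quantity $g(x)=\sup_{y\le x}\omega(y)/\sqrt y$ therefore satisfies $g(x)^2\le C+Cg(x)\Ex J^{3/2}$, and so is bounded.
Thus $\Ex[J\omega(J)]<\infty$, which completes the proof of Proposition \ref{bgw}(ii).

\subsection{The subcritical case}

We need to know that subcriticality survives a small increase in the input.
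In the next lemma we allow $X_0\le0$.

\begin{lem}\label{open}
Let $X_\varepsilon$, $0\le\varepsilon\le\varepsilon_0$, be integrable and non-decreasing in $\varepsilon$, with continuous mean and $\Ex(X_{\varepsilon_0}^+)^2<\infty$.
If the input $X=X_0$ is subcritical, then so is $X_\varepsilon$ for all small $\varepsilon$.
\end{lem}
\begin{proof}
For $v\ge0$ put $\psi(x,v)=x^2-((x+v)^-)^2$.
This is continuous and non-decreasing in $v$, and it is bounded by both $x^2$ and $(x^+)^2+2vx^-$.
Fix $\nu\in(\mu,-m/\sigma^2)$.
The quadratic $\sigma^2y^2+2my+\Ex\psi(X,V)$ vanishes at $y=\mu$, by (\ref{disc}), or trivially if $X\le0$.
So it is negative at $y=\nu$.

It suffices to show that the mean runoff for $X_\varepsilon$ is at most $\nu$ when $\varepsilon$ is small.
Suppose not.
Each $\Ex W^{(n)}$ is continuous in $\varepsilon$, so there are $\varepsilon_j\to0$ and $n_j$ such that $\Ex W^{(n_j)}=\nu$ for the input $X_{\varepsilon_j}$.
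Let $V_j$ be the inflow to the root for this input, with $T$ truncated at generation $n_j+1$.
Truncated runoffs have finite second moments, and
\[
0\le\Ex(W^{(n_j+1)})^2-\Ex(W^{(n_j)})^2=\sigma^2\nu^2+2\nu\Ex X_{\varepsilon_j}+\Ex\psi(X_{\varepsilon_j},V_j).
\]
Since $T$ is finite, $\limsup V_j\le V$ almost surely.
On $\{X\ge-b\}$ the last integrand is at most $b^2+(X_{\varepsilon_0}^+)^2$.
On $\{X<-b\}$ its integral is at most $\Ex[(X_{\varepsilon_0}^+)^2+2\nu X^-;X<-b]$, which is small for large $b$.
Hence $\limsup\Ex\psi(X_{\varepsilon_j},V_j)\le\Ex\psi(X,V)$, and the quadratic is non-negative at $\nu$, a contradiction.
\end{proof}

Let $\Delta<0$, so that $p<\frac12$.
By (\ref{mt}), $\Ex(V-x)^+\ge\Ex(W-x)^+$ for $x\ge0$, so $W^*$ is stochastically smaller than $V^*$.
By (\ref{key}), $V^*$ is distributed as $R$ with probability $1-p$, and otherwise as $U$ plus two independent copies of $W^*$.
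Iterating, $W^*$ is stochastically smaller than a sum of independent terms indexed by a subcritical binary BGW tree, with a copy of $R$ at each leaf and a copy of $U$ at each other node.
The size of that tree has all moments, so for $s>0$
\begin{equation}\label{boot}
\Ex R^s+\Ex U^s<\infty\ \Longrightarrow\ \Ex W^{s+1}<\infty .
\end{equation}
Note also that $\Ex M^s<\infty$ if and only if $\Ex Z^{s+2}<\infty$, and that
\[
c\,\Ex(X^+)^{s+2}\le\Ex R^s\le C\,\Ex[X^2(V+X^+)^s].
\]

Suppose that $\Ex Z^{r+1}+\Ex(X^+)^{r+1}<\infty$.
By Lemma \ref{open} applied to $\max(X,-1/\varepsilon)$, we may assume that $X$ is bounded below.
If $0<s\le r-1$ and $\Ex W^s<\infty$, then $V$, $U$ and $R$ have finite $s$-th moments, so $\Ex W^{s+1}<\infty$ by (\ref{boot}).
Starting from the $s\in(0,1]$ for which $r-s$ is an integer, we reach $\Ex W^r<\infty$.

Conversely, suppose that $\Ex W^r<\infty$.
Then $\Ex V^r<\infty$, because $W\ge V$ on the event $\{X>0\}$, which is independent of $V$.
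So $V^*$ has a finite moment of order $r-1$.
By (\ref{key}) so do $R$ and $U$, and by the law of large numbers so does $M$.
This completes the proof of Proposition \ref{bgw}.\hfill$\Box$

\section{Proofs: the diamond lattice}\label{lat.sec}

Here a \emph{subtree} is a finite set of cells, each of which, apart from one root, drains into another cell of the set.
Whether a set is a subtree, and its weight, depend only on the directions and inputs of its own cells.
We use the van den Berg-Kesten-Reimer (BKR) inequality \cite{Re}, in the form given in \cite{AGH} for real variables and several events.
It says that, for events depending on finitely many cells, the probability that they all occur, witnessed by disjoint sets of cells, is at most the product of their probabilities.

We write $\tilde W_v$ for the runoff from $v$ computed using only rows $t\ge0$, and $\tilde A_t\le A_t$ for the side inflow to $\pi_t$ computed using only rows $t\ge1$.

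\subsection{Size of the tree}

\begin{lem}\label{size}
As $x\to\infty$,
\[
\Pb(N>x)\sim\frac1{\Gamma(1/3)}\Big(\frac3{\bb x}\Big)^{1/3}
\qquad\text{and}\qquad
\Pb(|W-\gamma N|>x)=o(x^{-1/3}).
\]
\end{lem}
\begin{proof}
The first statement is known \cite{TNT,Vy}, and we derive it only to fix the constant.
Let $f(z)$ be the mean of $e^{-\lambda N}$ when the walk $Z_n$ starts from $z$.
Then $f(0)=1$, $0\le f\le1$, and
\[
\bb\big(f(z+1)-2f(z)+f(z-1)\big)=(e^{\lambda z}-1)f(z),\qquad z\ge1 .
\]
Put $h=(\lambda/\bb)^{1/3}$ and regard $f$ as a function of $y=hz$.
Its second difference quotient is $(y+o(1))f$ as $\lambda\downarrow0$, uniformly for bounded $y$.
By the Arzel\`a-Ascoli theorem, $f$ and its first difference quotient converge locally uniformly on $[0,\infty)$ to $F$ and $F'$.
Here $F=\Ai/\Ai(0)$ is the unique bounded solution of $F''=yF$ with $F(0)=1$.
So $1-f(1)\sim-F'(0)h=3^{1/3}h\,\Gamma(2/3)/\Gamma(1/3)$, and the Tauberian theorem applies.

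For the second statement, let $Y_v$ be the nett contribution at $v$, so that $W-\gamma N=\sum_{v\in T}(Y_v-\gamma)$.
Along a row the $Y_v$ are stationary, ergodic and integrable.
So the sum of $Y_v-\gamma$ over $z$ consecutive cells has mean absolute value at most $\varepsilon z+C_\varepsilon$, for every $\varepsilon>0$.
Generation $n$ is determined by the directions in rows $-n,\ldots,-1$, so it is independent of the $Y_v$ in row $-n$.
The sum over generation $n$ therefore has mean absolute value at most $\varepsilon+C_\varepsilon q_n$.
By Markov's inequality,
\[
\Pb(|W-\gamma N|>x)\le q_n+o(n)/x .
\]
Take $n=\lceil Kx^{2/3}\rceil$, and let $x\to\infty$ and then $K\to\infty$.
\end{proof}

Lemmas \ref{pos} and \ref{size} prove Proposition \ref{lat}(iii).
Lemma \ref{size} also shows that $\gamma\ge0$ always, since $W\ge0$, and that $\gamma=0$ whenever $\Pb(W>x)=o(x^{-1/3})$.

\subsection{The critical case}

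\begin{lem}\label{infmean}
If $\mu<\infty$ then $\Delta<0$.
\end{lem}
\begin{proof}
By Lemma \ref{pos} we need only rule out $\Delta=0$, so assume that $\Delta=0$.
The sum $\sum_{t=1}^n(A_t-\tilde A_t)$ is at most the total runoff from the off-spine cells of row $0$ whose streams pass through $\pi_n$.
These runoffs have means at most $\mu$ and are independent of the directions in rows $t\ge0$.
By (\ref{bias}) the mean number of such cells is at most $\Ex Z_n^2=1+\sigma^2\sum_{k<n}q_k=O(\sqrt n)$.
So Lemma \ref{fluct} applies with $B_n=\sum_{t=1}^n\tilde A_t$, and by (\ref{bias}) again
\[
\Ex[Z_nW^{(n)}]=\Ex\tilde W_{\pi_n}\ge\Ex\Big(\sum_{t=1}^n(X_{\pi_t}+\tilde A_t)\Big)^+\ge c\sqrt n .
\]

Put $w_n=\sqrt n(\log n)^{3/4}$.
Since $Z_k\le k+1$, Azuma's inequality gives
\[
\Ex[Z_nW^{(n)};Z_n>w_n]\le(n+1)^3\,\Ex X^+\,e^{-(w_n-1)^2/2n}\to0 .
\]
Hence $\Ex[W^{(n)};0<Z_n\le w_n]\ge c(\log n)^{-3/4}$ for large $n$.

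Now let $n_k=(k!)^2$.
Condition on the first $n_k$ generations and their inputs, with $Z_{n_k}\le w_{n_k}$.
The probability that $H\ge n_{k+1}$ is then at most $w_{n_k}q_{n_{k+1}-n_k}\le C(k\log k)^{3/4}/k\to0$.
So for large $k$
\[
\Ex[W;\,n_k\le H<n_{k+1}]\ge c\,(k\log k)^{-3/4}.
\]
Summing over $k$ gives $\mu=\infty$, a contradiction.
\end{proof}

The next two lemmas do not use the assumption $\Pb(X>0)>0$.

\begin{lem}\label{box}
Suppose that $\Delta\le0$, and fix $K,\delta>0$.
\begin{enumerate}
\item[(a)] The probability that $\tilde W_v\ge\delta n$ for some cell $v\in[-K\sqrt n,K\sqrt n]\times[0,n]$ tends to $0$.
\item[(b)] $\Pb(W>x)=o(x^{-1/2})$.
\item[(c)] The sum of $W_v$ over $O(\sqrt n)$ given cells, divided by $n$, tends to $0$ in probability.
\end{enumerate}
\end{lem}
\begin{proof}
(a) We have $\tilde W_{\pi_t}\le\max_{0\le s\le t}\big(\sum_{j=s}^t(X_{\pi_j}+A_j)\big)^+$.
Since $\Delta\le0$, the ergodic theorem gives $\max_{0\le t\le2n}\tilde W_{\pi_t}=o(n)$ almost surely.
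We show that a large runoff anywhere in the rectangle has a good chance of reaching the spine.

Let $\tau$ be the first row of the rectangle containing a cell with $\tilde W_v\ge\delta n$, with $\tau=\infty$ if there is none, and let $v$ be the leftmost such cell.
Then $\tau$ is a stopping time for the filtration that reveals, at time $t$, the inputs in rows $0,\ldots,t$ and the directions in rows $0,\ldots,t-1$.
Fix $K'>0$, and $\eta\in(0,1)$ with $\eta|m|<\delta/2$.
Condition on the past at time $\tau\le n$, and suppose that the horizontal coordinate of $\pi_\tau$ is in $[-K'\sqrt n,K'\sqrt n]$.
The distance between the spine and the stream from $v$ is a lazy simple random walk absorbed at $0$.
So for large $n$ they meet within $\lfloor\eta n\rfloor$ steps with probability at least $c=c(K,K',\eta)$.
The next $\lfloor\eta n\rfloor$ inputs on the stream from $v$ sum to at least $-\delta n/2$, with probability tending to $1$.
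If both events occur then $\tilde W_{\pi_t}\ge\delta n/2$ at $t=\tau+\lfloor\eta n\rfloor$.
Using Kolmogorov's inequality for the position of the spine,
\[
\Pb(\tau\le n)\le\frac{\bb}{K'^2}+\frac2c\,\Pb\Big(\max_{0\le t\le2n}\tilde W_{\pi_t}\ge\delta n/2\Big).
\]
Let $n\to\infty$ and then $K'\to\infty$.

(b) Let $\xi$ count the cells of row $n$ with $|x|\le\sqrt n$ and $\tilde W_v\ge\delta n$.
Different cells of a row have disjoint trees, so BKR gives $\Pb(\xi\ge k)\le\Pb(\xi\ge1)^k$.
By (a), $\Ex\xi\to0$, and so $\Pb(W^{(n)}\ge\delta n)=o(n^{-1/2})$.
Adding $q_n$ and using (\ref{surv}), we get $\limsup\sqrt x\,\Pb(W>x)\le C\sqrt\delta$, where $\delta$ is arbitrary.

(c) By (b), $\sqrt n\,\Pb(W>n)\to0$ and $\sqrt n\,\Ex\min(W,n)=o(n)$.
\end{proof}

Lemmas \ref{infmean} and \ref{box} prove Proposition \ref{lat}(ii), and show that $\gamma=0$ when $\Delta\le0$.

\subsection{The subcritical case}

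\begin{lem}\label{expo}
Suppose that $\Delta<0$ for the input $X$, and let $\theta,b>0$.
There is an $\varepsilon>0$ such that, whenever $X'\ge X$, $\Ex(X'-X)\le\varepsilon$ and $\Ex e^{\theta X'}\le b$, the runoff $W'$ for the input $X'$ has an exponentially decaying tail.
\end{lem}
\begin{proof}
Give the cells i.i.d.\ copies of $(X,X')$.
Put $\delta=|\Delta|/6$ and $\varepsilon=1/n$, where $n$ and a constant $K$ will be chosen large.
The \emph{spread} of a subtree is the greatest horizontal distance from its root to one of its cells.
Call a subtree \emph{large} if
\[
\text{spread}\ge K\sqrt n,\qquad\text{or}\qquad X'\text{-weight}\ge\delta n,\qquad\text{or}\qquad\text{height}\ge3n .
\]
Call it \emph{bad} if it is large, and has spread at most $K\sqrt n+1$, height at most $3n$ and $X'$-weight greater than $-3\delta n$.
Tile the lattice with \emph{boxes} of width $K\sqrt n+2$, each containing $3n+1$ rows.

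\medskip\noindent
\emph{Step 1: bad subtrees are rare.}
We show that a box contains the root of a bad subtree with probability at most $CK^{-2}+o(1)$ as $n\to\infty$, uniformly in the box and in $X'$.
Such a subtree lies in the rectangle $Q$ obtained by extending the box by $3n$ rows upwards and by $K\sqrt n+1$ on each side.
Number the rows of $Q$ from $0$ to $6n$.
We take the three ways of being large in turn.

Start streams in row $0$ at spacing $\lfloor K\sqrt n/4\rfloor$, continuing at least $K\sqrt n/4$ beyond each side of $Q$.
A bounded number suffices.
By Kolmogorov's inequality, outside an event of probability $CK^{-2}$ none of them moves sideways by more than $K\sqrt n/8$ in $6n$ steps.
Streams cannot cross, so the stream from any cell of $Q$ is then trapped between two neighbouring ones.
Thus no subtree in $Q$ has spread exceeding $K\sqrt n/2$.

With probability $1-o(1)$ every subtree in $Q$ has $X$-weight less than $\delta n/2$, by Lemma \ref{box}(a).
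As $Q$ has $O(n^{3/2})$ cells, Markov's inequality shows that $\sum_{v\in Q}(X'_v-X_v)\le\delta n/2$ with probability $1-o(1)$.
On these events no subtree in $Q$ has $X'$-weight $\delta n$ or more.

For a cell $u$, let $L_u$ be the sum of the inputs and side inflows at the next $n$ cells of its stream, computed from $X$ using only rows below $u$.
Then $L_u$ is independent of the tree above $u$, and is distributed as $\sum_{t=1}^n(X_{\pi_t}+\tilde A_t)$.
Since $\tilde A_t\le A_t$ and $\Delta=-6\delta$, the ergodic theorem gives $\Pb(L_u>-5\delta n)\to0$.
Rows $n,2n,\ldots,5n$ of $Q$ contain $O(\sqrt n)$ cells, and $q_n=O(n^{-1/2})$.
So with probability $1-o(1)$, each of these cells $u$ whose tree has height at least $n$ satisfies $L_u\le-5\delta n$.
By Lemma \ref{box}(c) we may also suppose that the runoffs $W_u$ of all the cells of $Q$ in these rows sum to at most $\delta n/2$.

Now let $S\subset Q$ be a subtree of height $3n$.
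A longest path in $S$ meets three consecutive rows $(j-1)n$, $jn$, $(j+1)n$.
Let $u$ and $v$ be its cells in the last two of these, so that $L_u\le-5\delta n$.
Split $S$ into three parts.
\begin{itemize}
\item The cells whose streams avoid $v$ form a subtree, or the empty set, with $X$-weight less than $\delta n/2$.
\item The other cells below row $jn$ have total $X$-weight at most $L_u$.
\item The remaining cells form subtrees rooted in row $jn$, with total $X$-weight at most $\delta n/2$.
\end{itemize}
So $S$ has $X$-weight at most $-4\delta n$, and $X'$-weight less than $-3\delta n$.
It is not bad, and Step 1 is complete.

\medskip\noindent
\emph{Step 2: cutting a subtree into pieces.}
If $W'>x\ge0$, there is a subtree rooted at the origin with $X'$-weight greater than $x$.
Find a highest cell that, with its descendants in this subtree, forms a large subtree, and remove that as a \emph{piece}.
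Repeat for as long as possible; anything left over is one more piece.
All pieces are large, except perhaps the one containing the origin.
Each piece consists of a root and at most two subtrees that are not large.
So it has spread at most $K\sqrt n+1$, height at most $3n$, and $X'$-weight at most $2\delta n$ plus the input at its root.

Give a piece of $X'$-weight $w$ the label $j=\max(-1,\lceil w/(3\delta n)\rceil)$.
Then the following hold.
\begin{itemize}
\item The labels sum to more than $x/(3\delta n)$.
\item A large piece with label $0$ or $1$ is bad.
\item The root of a piece with label $j\ge2$ has input $X'>(3j-5)\delta n\ge j\delta n/2$.
\end{itemize}

\noindent
\emph{Step 3: counting.}
Let $p_0$ be the supremum over boxes of the probability in Step 1.
For $j\ge2$, a given box contains a cell with $X'>j\delta n/2$ with probability at most $p_j=CKn^{3/2}be^{-\theta j\delta n/2}$.
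Choose $K$ and then $n$ so large that
\[
s:=100^{-1}+101\,p_0+\sum_{j\ge2}100^jp_j<\tfrac1{24}.
\]
The pieces themselves form a rooted tree, and there are at most $4^k$ plane trees with $k$ nodes.
Given the box containing the root of a piece, there are at most $6$ choices for the box containing the root of each child piece.
Fix the plane tree, the boxes and the labels.
The pieces are disjoint, so by BKR the probability of this outcome is at most a product with one factor per piece.
The factor is $1$ for label $-1$, $p_0$ for labels $0$ and $1$, and $p_j$ for label $j\ge2$, except that for the piece containing the origin we replace $p_0$ by $1$.
Multiply by $100^{(\text{sum of labels})-x/(3\delta n)}\ge1$ and sum over all outcomes, to get
\[
\Pb(W'>x)\le100^{-x/(3\delta n)}\sum_{k\ge1}24^k(101+s)s^{k-1}.
\]
The series converges, which proves the lemma.
\end{proof}

To prove Proposition \ref{lat}(i), apply the lemma to $X'=X+\varepsilon$ with $\varepsilon$ small.
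The contributing cells form a subtree of $X$-weight $W$, so if there are $\zeta$ of them then $W+\varepsilon\zeta\le W'$.\hfill$\Box$

\section{Locating the critical point}\label{crit.sec}

We now prove Proposition \ref{crit}.
The function $\Delta(\rho)$ is non-decreasing, and is strictly increasing where it is finite.
It is left continuous, by monotone convergence and the finiteness of the side trees.
We have $\Delta(0)=m(0)<0$.
A spine node has on average $\sigma^2$ children off the spine, so $\Delta(\rho)\ge m(\rho)+\sigma^2\Ex X_\rho^+$, and in particular $\Delta(\rho_1)>0$.

The set $\{\rho:\Delta(\rho)<0\}$ is open in $[0,\rho_1]$.
For BGW trees this is Lemma \ref{open}, and for the lattice it follows from Lemmas \ref{expo} and \ref{infmean}.
Its supremum $\rho_c$ therefore lies in $(0,\rho_1)$ and satisfies $\Delta(\rho_c)=0$.
This gives the sign of $\Delta(\rho)$ and the bound on $m(\rho_c)$.
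By monotone convergence $\mu(\rho)\uparrow\mu(\rho_c)$ as $\rho\uparrow\rho_c$.
The limit is $-m(\rho_c)/\sigma^2$ on a BGW tree, and is infinite on the lattice by Lemma \ref{infmean}.

Finally we compare the lattice with the BGW tree that has offspring law (\ref{off}) and the same input.
Let $W_L$ and $W_R$ be the runoffs from the two cells directly above the origin, with their trees truncated at generation $n$.
They are independent of the directions of those two cells.
For $x\ge0$,
\[
\Ex(W_L+W_R-x)^+=\Ex(W_L-x)^++\Ex(W_R-x)^++\int_0^x\Pb(W_L>y,\,W_R>x-y)\,dy .
\]
The two trees are disjoint, so by BKR the right side can only increase if $W_L$ and $W_R$ are replaced by independent copies.
The increasing convex order is preserved by independent sums, by mixtures and by taking positive parts.
By induction on $n$, the lattice version of $W^{(n)}$ is below the BGW version in this order.
Hence $\mu^{\rm lattice}\le\mu^{\rm BGW}$.

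At the critical point of the BGW tree $\mu^{\rm BGW}$ is finite, so $\mu^{\rm lattice}$ is finite too.
By Lemma \ref{infmean} the lattice is subcritical there, and so its critical point is strictly larger.\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{AGH} R. Arratia, S. Garibaldi and A. W. Hales. The van den Berg--Kesten--Reimer operator and inequality for infinite spaces. \emph{Bernoulli} 24 (2018). arXiv:1508.05337.
\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.
\bibitem{Ch} L. Chen. Enumeration of fully parked trees. arXiv:2103.15770.
\bibitem{CRZ} C. Connaughton, R. Rajesh and O. Zaboronski. On the non-equilibrium phase transition in evaporation-deposition models. arXiv:1006.3720.
\bibitem{Co} A. Contat. Sharpness of the phase transition for parking on random trees. \emph{Random Structures Algorithms} 61 (2022). arXiv:2012.00607.
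\bibitem{CC} A. Contat and N. Curien. Universality for catalytic equations and fully parked trees. arXiv:2503.17348.
\bibitem{CH} N. Curien and O. H\'enard. The phase transition for parking on Galton--Watson trees. \emph{Discrete Analysis} 2022:1.
\bibitem{DNY} M. Drmota, M. Noy and G.-R. Yu. Universal singular exponents in catalytic variable equations. \emph{J. Combin. Theory Ser. A} 185 (2022).
\bibitem{GP} C. Goldschmidt and M. Przykucki. Parking on a random tree. \emph{Combin. Probab. Comput.} 28 (2019), 23--45.
\bibitem{Gr} G. Grimmett. \emph{Percolation}, 2nd edition. Springer, 1999.
\bibitem{Jo} O. D. Jones. Runoff on rooted trees. \emph{J. Appl. Probab.} 56 (2019), 1065--1085. Section numbers refer to arXiv:1807.08803 (July 2018).
\bibitem{LP} M.-L. Lackner and A. Panholzer. Parking functions for mappings. \emph{J. Combin. Theory Ser. A} 142 (2016), 1--28.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres. Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. \emph{Ann. Probab.} 23 (1995), 1125--1138.
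\bibitem{MKB} S. N. Majumdar, S. Krishnamurthy and M. Barma. Nonequilibrium phase transitions in models of aggregation, adsorption, and dissociation. \emph{Phys. Rev. Lett.} 81 (1998), 3691.
\bibitem{Ra} R. Rajesh. Nonequilibrium phase transitions in models of adsorption and desorption. \emph{Phys. Rev. E} 69 (2004), 036128.
\bibitem{Re} D. Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.
\bibitem{Sch} A. E. Scheidegger. A stochastic model for drainage patterns into an intramontane trench. \emph{Bull. Int. Assoc. Sci. Hydrol.} 12 (1967), 15--20.
\bibitem{TNT} H. Takayasu, I. Nishikawa and H. Tasaki. Power-law mass distribution of aggregation systems with injection. \emph{Phys. Rev. A} 37 (1988), 3110.
\bibitem{Vy} V. Vysotsky. On the probability that integrated random walks stay positive. \emph{Stochastic Process. Appl.} 120 (2010). arXiv:0911.5456.
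\end{thebibliography}

\end{document}
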